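\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\la}{\lambda}
\newcommand{\ot}{\otimes}
\newcommand{\F}{\mathcal F}
\newcommand{\frl}{\mathcal F_R(\mathrm{SL}(2))}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[Matrix elements of the dynamical quantum group]
{Pascal's triangle and the matrix elements of the $\mathrm{SU}(2)$ dynamical
quantum group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koelink and Rosengren expressed the matrix elements of the $\mathrm{SU}(2)$
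dynamical quantum group in terms of Askey--Wilson polynomials. We give a short
proof of their theorem. When the generators are suitably ordered, each matrix
element is a sum of monomials whose coefficients are products of two
$q$-binomial coefficients, with no dependence on the dynamical variables. This
follows from a version of Pascal's rule, and the sum is the Askey--Wilson
series term by term.
\end{abstract}

\maketitle

\section{Introduction}

The matrix elements of the irreducible representations of $\mathrm{SU}(2)$ are
given by Jacobi polynomials. For the standard $\mathrm{SU}(2)$ quantum group,
Vaksman and Soibelman \cite{vs}, Masuda et al.\ \cite{mm} and Koornwinder
\cite{k1} found little $q$-Jacobi polynomials in their place. A further
deformation is provided by the dynamical quantum groups of Etingof and
Varchenko \cite{ev}. Koelink and Rosengren \cite[Theorem 3.5]{kr} proved that
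the trigonometric $\mathrm{SU}(2)$ dynamical quantum group leads to
Askey--Wilson polynomials, and based their harmonic analysis on this result.

Their proof is modelled on \cite{k1}. Two binomial expansions are multiplied,
which gives a sum involving all four generators $\al$, $\be$, $\ga$, $\de$,
with coefficients depending on a dynamical variable. After the generators have
been reordered and paired off, this is recognized as a very-well-poised
${}_8W_7$-series, which is converted to a ${}_4\phi_3$ by the transformations
of Watson and Sears. The first of these steps was extended to the elliptic case
in \cite{knr}. Another point of view is due to Stokman \cite{s}, who used a
vertex-IRF transformation to relate the results of \cite{kr} to the
interpretation of Askey--Wilson polynomials by twisted primitive elements
\cite{k2,nm}.

The purpose of this note is to give a direct proof, in which no
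very-well-poised series appears. It rests on the formula
\begin{equation}\label{main}
t_{kj}^N=\sum_{l=0}^{\min(j,k)}\qb kl\qb{N-l}{j-l}\,
\ga^{j-l}\de^{N-j-k}\be^{k-l},\qquad j+k\leq N,
\end{equation}
for the matrix elements, where the brackets are symmetric $q$-binomial
coefficients. The dynamical variables are absent from \eqref{main}, provided
that $\de$ is placed between $\ga$ and $\be$. The proof is an induction whose
step consists of two applications of Pascal's rule. Moving $\de$ to the left
then turns each term of \eqref{main} into the corresponding term of the series
defining the Askey--Wilson polynomial. The case $j+k\geq N$ follows by
symmetry.

We work from the defining relations and assume none of the lemmas of
\cite{kr}. The only result that we quote is the symmetry of the Askey--Wilson
polynomial in its parameters, and it serves only to list the parameters in the
same order as in \cite{kr}. Several ingredients are nevertheless borrowed. The
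element $\Xi$ and the commutation rules are from \cite[\S 3]{kr}, where the
Pascal rule \eqref{pas} also occurs, in the proof of Proposition 3.2. The
symmetry \eqref{sym} is a variant of the $\ast$-symmetry in \cite[\S 7]{kr}.
The commutative prototype of \eqref{main} is classical, cf.\ Remark \ref{rem},
but we have not found \eqref{main} itself in the literature on dynamical
quantum groups.

The note is arranged as follows. In \S 2 we fix notation and recall the
algebra. In \S 3 we derive two recursions for the matrix elements, prove
\eqref{main} and deduce the Koelink--Rosengren theorem, Theorem \ref{thm}. The
Appendix contains a check that the monomials used to define the matrix elements
are non-zero, as the statement of the theorem presupposes.

\section{Preliminaries}

\subsection{Notation for $q$-series}

We fix $0<q<1$ and write
$$[z]=q^{-z}-q^z,\qquad \{z\}=q^{-z}+q^z,$$
so that
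\begin{equation}\label{pr}
[u][v]=\{u+v\}-\{u-v\}.
\end{equation}
We use the standard symbols $(a;q)_n=\prod_{i=0}^{n-1}(1-aq^i)$ and
$(a,b,\dots;q)_n=(a;q)_n(b;q)_n\dotsm$. With $[n]!=[1][2]\dotsm[n]$, let
\begin{equation}\label{bin}
\qb ni=\frac{[n]!}{[i]!\,[n-i]!}
=q^{i(i-n)}\frac{(q^2;q^2)_n}{(q^2;q^2)_i(q^2;q^2)_{n-i}},\qquad 0\leq i\leq n,
\end{equation}
and let $\qb ni=0$ for other integers $i$. By \eqref{pr}, we have
$[i][z-n+i]+[n-i][z+i]=[n][z]$. This gives Pascal's rule with a free parameter
$z$:
\begin{equation}\label{pas}
\qb{n-1}{i-1}[z-n+i]+\qb{n-1}{i}[z+i]=\qb ni[z],\qquad n\geq 1.
\end{equation}

The Askey--Wilson polynomials are
\begin{multline}\label{aw}
p_n(\tfrac12X;a,b,c,d;q)\\
=\frac{(ab,ac,ad;q)_n}{a^n}\sum_{r=0}^n
\frac{(q^{-n},abcdq^{n-1};q)_r}{(q,ab,ac,ad;q)_r}\,q^r
\prod_{i=0}^{r-1}(1-aq^iX+a^2q^{2i}).
\end{multline}
They are symmetric in $a$, $b$, $c$, $d$; see \cite{aw} or \cite[\S 7.5]{gr}.
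(In the preprint version of \cite{kr}, the entry $abcdq^{n-1}$ is misprinted as
$abcdq^{n+1}$.)

\subsection{The algebra $\frl$}

We recall the definition of $\F=\frl$ from \cite[\S 2.2]{kr}. The
$\mathrm{SU}(2)$ dynamical quantum group is $\F$ with a $\ast$-structure, which
we will not need. Let $M$ be the field of meromorphic functions on
$\mathbb C$. The algebra $\F$ is generated by $\al$, $\be$, $\ga$, $\de$ and
two commuting copies of $M$, with elements $f(\la)$ and $f(\mu)$. We put
$$x=\la+1,\qquad y=\mu+1.$$
There is a bigrading $\F=\bigoplus\F_{ij}$, in which the functions have degree
$(0,0)$ and $\al$, $\be$, $\ga$, $\de$ have the degrees $(1,1)$, $(1,-1)$,
$(-1,1)$, $(-1,-1)$, respectively. In our notation, the defining relations read
\begin{gather}
f(x)\,a=a\,f(x+i),\qquad f(y)\,a=a\,f(y+j),\qquad a\in\F_{ij},\label{sh}\\
\begin{aligned}{}
[y-1]\al\be&=[y]\be\al, &\qquad [x]\al\ga&=[x+1]\ga\al,\\
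[y-1]\ga\de&=[y]\de\ga, & [x]\be\de&=[x+1]\de\be,
\end{aligned}\label{four}\\
\al\de-\de\al=\frac{[1][x+y]}{[x][y]}\,\ga\be,\qquad
\be\ga-\frac{[y-1][y+1]}{[y]^2}\,\ga\be=\frac{[1][y-x]}{[x][y]}\,\de\al,
\label{cross}\\
\de\al=1+\frac{[y-1]}{[y]}\,\ga\be.\label{det}
\end{gather}
The last one says that the dynamical determinant equals $1$.

The coproduct $\De$ is an algebra homomorphism from $\F$ to
$\bigoplus_{i,l,j}\F_{il}\ot_M\F_{lj}$. Here the product is taken factorwise,
and for $a\in\F_{il}$, $b\in\F_{lj}$ one has
\begin{equation}\label{ten}
f(y)a\ot b=a\ot f(x)b,\qquad af(y)\ot b=a\ot bf(x).
\end{equation}
We only need the values
$$\De(\al)=\al\ot\al+\be\ot\ga,\qquad \De(\ga)=\ga\ot\al+\de\ot\ga.$$

By \eqref{sh}, the first three relations in \eqref{four} state that $\al[y]$
commutes with $\be$, that $\ga[y]$ commutes with $\de$, and that $\ga[x]$
commutes with $\al$, or equivalently $[x]\al$ with $\ga$. Hence, for $r\geq0$,
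\begin{align}
\be^r\al[y]&=\al\be^r[y-r], & \de^r\ga[y]&=\ga\de^r[y-r],\label{cy}\\
\al^r\ga[x]&=\ga\al^r[x+r], & [x]\al\ga^r&=[x+r]\ga^r\al.\label{cx}
\end{align}

Finally, there is a linear involutive anti-automorphism $\tau$ of $\F$ which
fixes all $f(\la)$, $f(\mu)$ and interchanges
$$\al\leftrightarrow\de,\qquad\be\leftrightarrow\ga.$$
Indeed, this rule preserves \eqref{sh} and permutes the relations \eqref{four}.
It fixes each of $\al\de$, $\de\al$, $\be\ga$, $\ga\be$, and these commute with
the functions, so it also preserves \eqref{cross} and \eqref{det}.

\section{Matrix elements of the corepresentations}

\subsection{Recursions and symmetry}

For $0\leq k\leq N$, let $v_k^N=\ga^{N-k}\al^k$. These elements form the basis
of the corepresentation $V_N$ of \cite[\S 3.2]{kr}. Its matrix elements
$t_{kj}^N\in\F_{2k-N,2j-N}$ are defined by
\begin{equation}\label{def}
\De(v_k^N)=\sum_{j=0}^N t_{kj}^N\ot v_j^N.
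\end{equation}
The terms on the right lie in distinct direct summands, and $v_j^N\neq 0$ (see
the Appendix), so the coefficients are unique. Their existence follows by
induction on $N$ from the computation in the next proof. We have $t_{00}^0=1$,
and we put $t_{kj}^N=0$ unless $0\leq j\leq N$.

\begin{lemma}\label{lrec}
For $N\geq 1$ and $0\leq j\leq N$,
\begin{align}
t_{kj}^N\,[y]&=t_{k-1,j-1}^{N-1}\,\al[y]+t_{k-1,j}^{N-1}\,\be[y+j],
&&1\leq k\leq N,\label{right}\\
[y]\,t_{kj}^N&=[y+N-j]\ga\, t_{k,j-1}^{N-1}+[y]\de\, t_{kj}^{N-1},
&&0\leq k\leq N-1.\label{left}
\end{align}
Moreover, for all $0\leq j,k\leq N$,
\begin{equation}\label{sym}
\tau(t_{kj}^N)=t_{N-k,N-j}^N.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{cx},
\begin{align*}
v_{j-1}^{N-1}\al&=v_j^N, & v_j^{N-1}\ga&=v_j^N\,\frac{[x+j]}{[x]},\\
\al v_{j-1}^{N-1}&=\frac{[x+N-j]}{[x]}\,v_j^N, & \ga v_j^{N-1}&=v_j^N.
\end{align*}
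We insert the first line in
$\De(v_k^N)=\De(v_{k-1}^{N-1})(\al\ot\al+\be\ot\ga)$ and the second in
$\De(v_k^N)=(\ga\ot\al+\de\ot\ga)\De(v_k^{N-1})$. Moving the functions to the
first tensor factor by \eqref{ten} gives \eqref{right} and \eqref{left}.

We prove \eqref{sym} by induction on $N$, the case $N=0$ being trivial. For
$k\geq1$, applying $\tau$ to \eqref{right} gives
$$[y]\,\tau(t_{kj}^N)=[y]\de\,t_{N-k,N-j}^{N-1}
+[y+j]\ga\,t_{N-k,N-j-1}^{N-1},$$
which equals $[y]\,t_{N-k,N-j}^N$ by \eqref{left}. Since $\tau$ is an
involution, the case $k=0$ follows from the case $k=N$.
\end{proof}

\subsection{An expansion with constant coefficients}

We now solve the recursion \eqref{right}.

\begin{proposition}\label{prop}
The formula \eqref{main} holds for all $j,k\geq 0$ with $j+k\leq N$.
\end{proposition}

\begin{proof}
First we note that $t_{Nj}^N=\qb Nj\al^j\be^{N-j}$. Indeed, if this holds for
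$N-1$, then \eqref{right}, \eqref{cy} and \eqref{pas} give
$$t_{Nj}^N[y]=\al^j\be^{N-j}
\left(\qb{N-1}{j-1}[y-N+j]+\qb{N-1}{j}[y+j]\right)
=\qb Nj\al^j\be^{N-j}[y].$$
By \eqref{sym}, it follows that $t_{0j}^N=\qb Nj\ga^j\de^{N-j}$, which is the
case $k=0$ of \eqref{main}.

We proceed by induction on $k$. Let $k\geq1$, and write $m=N-j-k\geq 0$ and
$w_l=\ga^{j-l}\de^m\be^{k-l}$. The induction hypothesis applies to both terms
on the right of \eqref{right}:
\begin{align*}
t_{k-1,j-1}^{N-1}&=\sum_l\qb{k-1}{l}\qb{N-1-l}{j-1-l}\,
\ga^{j-1-l}\de^{m+1}\be^{k-1-l},\\
t_{k-1,j}^{N-1}\,\be&=\sum_l\qb{k-1}{l}\qb{N-1-l}{j-l}\,w_l.
\end{align*}
(For $j=0$, both sides of the first identity vanish.) The relation \eqref{det}
can be written $\de\al[y]=[y]+\ga[y]\be$. Since $\al[y]$ commutes with $\be$
and $\ga[y]$ with $\de$, we get
\begin{align*}
\de^{m+1}\be^r\al[y]&=\de^m\big([y]+\ga[y]\be\big)\be^r\\
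&=\de^m\be^r[y-r]+\ga\de^m\be^{r+1}[y-m-r-1].
\end{align*}
With $r=k-1-l$, this gives
$$\ga^{j-1-l}\de^{m+1}\be^{k-1-l}\,\al[y]
=w_{l+1}[y-k+l+1]+w_l[y-N+j+l].$$
Thus \eqref{right} becomes $t_{kj}^N[y]=\sum_{l=0}^{\min(j,k)} w_lC_l$, where
\begin{multline*}
C_l=\qb{k-1}{l-1}\qb{N-l}{j-l}[y-k+l]\\
+\qb{k-1}{l}\left(\qb{N-1-l}{j-1-l}[y-N+j+l]+\qb{N-1-l}{j-l}[y+j]\right).
\end{multline*}
By \eqref{pas} with $(n,i,z)=(N-l,j-l,y+l)$, the expression in parentheses is
$\qb{N-l}{j-l}[y+l]$. A second application of \eqref{pas}, with
$(n,i,z)=(k,l,y)$, gives $C_l=\qb kl\qb{N-l}{j-l}[y]$. Cancelling $[y]$, we
obtain \eqref{main}.
\end{proof}

\begin{remark}\label{rem}
For commuting variables with $\al\de-\be\ga=1$, the analogue of \eqref{main}
comes from substituting $\al z+\be=\de^{-1}(z+\be(\ga z+\de))$ in
$(\al z+\be)^k(\ga z+\de)^{N-k}$ and using the binomial theorem twice, cf.\
\cite[\S 2.2]{r}. In $\F$, the relation \eqref{det} formally reads
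$\al=\de^{-1}+\ga\de^{-1}\be$, with no dynamical variables. This suggests the
ordering chosen in \eqref{main}.
\end{remark}

\subsection{Askey--Wilson polynomials}

It remains to write the monomials in \eqref{main} in terms of the element
\begin{equation}\label{xi}
\begin{split}
\Xi&=\{x-y+1\}-[x+1][y-1]\,\ga\be\\
&=q^{\la-\mu+1}+q^{\mu-\la-1}
-q^{-(\la+\mu+2)}(1-q^{2(\la+2)})(1-q^{2\mu})\,\ga\be
\end{split}
\end{equation}
of \cite[Lemma 3.3]{kr}. Note that $\Xi$ commutes with all functions of $\la$
and $\mu$, and that $\tau(\Xi)=\Xi$.

\begin{lemma}\label{lmon}
For $r,m\geq 0$,
$$\ga^r\de^m\be^r=\de^m\prod_{i=1}^r
\frac{\{x-y+2i-1\}-\Xi}{[x+i][y-m-i]}.$$
\end{lemma}

\begin{proof}
We insert \eqref{det} in the second relation of \eqref{cross}. Since
$[x][y+1]+[1][y-x]=[x+1][y]$ by \eqref{pr}, the result is
$$[x][y]\,\be\ga=[1][y-x]+[x+1][y-1]\,\ga\be.$$
Again by \eqref{pr}, this means that
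\begin{equation}\label{xi2}
\Xi=\{x-y-1\}-[x][y]\,\be\ga.
\end{equation}
Computing $\ga\,\Xi$ from \eqref{xi2} and $\Xi\,\ga$ from \eqref{xi}, we see by
\eqref{sh} that $\ga\,\Xi=\Xi\,\ga$.

By \eqref{cy}, $\ga\de^m=\de^mg$, where $g=\frac{[y-1]}{[y-m-1]}\,\ga$. Hence
$\ga^r\de^m\be^r=\de^mg^r\be^r$. Let $\phi_i$ be the $i$th factor in the
asserted product. Then $g\be=\phi_1$ by \eqref{xi}, and $g\phi_i=\phi_{i+1}g$
by \eqref{sh}, because $g$ commutes with $\Xi$. Therefore
$g^r\be^r=g^{r-1}\phi_1\be^{r-1}=\phi_r\,g^{r-1}\be^{r-1}$, and the lemma
follows by induction.
\end{proof}

We are now in a position to prove the theorem of Koelink and Rosengren.

\begin{theorem}[{\cite[Theorem 3.5]{kr}}]\label{thm}
Let $0\leq j,k\leq N$, and put $s=|j-k|$, $m=|N-j-k|$. Then, in $\frl$,
$$t_{kj}^N=\begin{cases}
\ga^s\de^mP_k, & k\leq j,\ j+k\leq N,\\
\ga^sP_{N-j}\,\al^m, & k\leq j,\ j+k\geq N,\\
\de^mP_j\,\be^s, & j\leq k,\ j+k\leq N,\\
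P_{N-k}\,\al^m\be^s, & j\leq k,\ j+k\geq N,
\end{cases}$$
where
\begin{align*}
P_n&=\frac{q^{n(\la-\mu+1+n+m)+j(j-N)}\,(q^2;q^2)_{N-n}}
{(q^2;q^2)_j(q^2;q^2)_{N-j}(q^{2(\la+2)},q^{2(m-\mu)};q^2)_n}\\
&\quad\times p_n(\tfrac12\Xi;q^{\mu-\la+1+2s},q^{\la-\mu+1},q^{\la+\mu+3},
q^{-\la-\mu-1+2m};q^2).
\end{align*}
\end{theorem}

\begin{proof}
Suppose first that $j+k\leq N$. Let $n=\min(j,k)$, so that $\max(j,k)=n+s$ and
$N=2n+s+m$. Putting $l=n-r$ in \eqref{main} gives
$$t_{kj}^N=\ga^{j-n}\left(\sum_{r=0}^n c_r\,\ga^r\de^m\be^r\right)\be^{k-n},
\qquad c_r=\frac{[k]!\,[N-n+r]!}{[N-j]!\,[n-r]!\,[r]!\,[s+r]!}.$$
By Lemma \ref{lmon}, it follows that $t_{kj}^N=\ga^{j-n}\de^m\,c_0S\,\be^{k-n}$,
where
\begin{equation}\label{S}
S=\sum_{r=0}^n\prod_{i=1}^r
\frac{[i-1-n][N-n+i]\big(\{x-y+2i-1\}-\Xi\big)}{[i][s+i][x+i][m-y+i]}.
\end{equation}
We must show that $c_0S=P_n$.

Consider \eqref{aw} in base $q^2$, with $X=\Xi$ and
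$$(a,b,c,d)=(q^{\la-\mu+1},q^{\mu-\la+1+2s},q^{\la+\mu+3},q^{-\la-\mu-1+2m}).$$
Then $a=q^{x-y+1}$ and
$$ab=q^{2(s+1)},\quad ac=q^{2(x+1)},\quad ad=q^{2(m-y+1)},\quad
abcdq^{2(n-1)}=q^{2(N-n+1)}.$$
We have $1-q^{2z}=q^z[z]$ and $1-q^z\Xi+q^{2z}=q^z(\{z\}-\Xi)$. So the sum in
\eqref{aw} takes the form \eqref{S}, with each factor multiplied by
$q^{N-2n-s-m}=1$. In other words,
$$S=\frac{q^{n(\la-\mu+1)}}{(q^{2(s+1)},q^{2(\la+2)},q^{2(m-\mu)};q^2)_n}\,
p_n(\tfrac12\Xi;a,b,c,d;q^2).$$
Moreover, using $[j]!\,[k]!=[n]!\,[n+s]!$ and \eqref{bin}, we find that
$$c_0=\qb Nj\qb{n+s}{n}\qb Nn^{-1}
=q^{j(j-N)+n(n+m)}\frac{(q^2;q^2)_{N-n}(q^{2(s+1)};q^2)_n}
{(q^2;q^2)_j(q^2;q^2)_{N-j}}.$$
Multiplying these two expressions and interchanging $a$ and $b$ gives
$c_0S=P_n$. This proves the first and the third case.

The substitution $(k,j)\mapsto(N-k,N-j)$ does not change $s$, $m$ or the
expression for $P_n$, and $\tau(P_n)=P_n$. Hence, by \eqref{sym}, applying
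$\tau$ to the first and the third case gives the fourth and the second,
respectively.
\end{proof}

\section*{Appendix. Non-vanishing of the basis vectors}

For completeness, we verify that $v_j^N\neq0$. Let $f(x)$ and $f(y)$ act by
multiplication on meromorphic functions of $(x,y)\in\mathbb C^2$, let
$T_{i,j}$ be the shift $(x,y)\mapsto(x+i,y+j)$ of the arguments, and put
\begin{align*}
\al&=T_{-1,-1}, & \be&=\frac{\{x-y-1\}}{[y]}\,T_{-1,1},\\
\ga&=\frac1{[x+1]}\,T_{1,-1}, & \de&=\frac{\{x+y+1\}}{[x+1][y]}\,T_{1,1}.
\end{align*}
The relations \eqref{sh} and \eqref{four} hold by inspection, and
\begin{align*}
\al\de&=\frac{\{x+y-1\}}{[x][y-1]}, & \de\al&=\frac{\{x+y+1\}}{[x+1][y]},\\
\be\ga&=\frac{\{x-y-1\}}{[x][y]}, & \ga\be&=\frac{\{x-y+1\}}{[x+1][y-1]}.
\end{align*}
From \eqref{pr} we obtain \eqref{det} and $\al\de=1+\frac{[x+1]}{[x]}\ga\be$.
Their difference is the first relation of \eqref{cross}, since
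$[x+1][y]-[x][y-1]=[1][x+y]$. Given \eqref{det}, the second relation of
\eqref{cross} is equivalent to the equality of \eqref{xi} and \eqref{xi2}, and
here both expressions vanish. We thus have a representation of $\F$ in which
$\al$ and $\ga$ are injective. Consequently $\ga^{N-j}\al^j\neq0$.

\end{document}
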